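\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xu}{\overline{x}}
\newcommand{\gl}{\underline{\gamma}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{On the Greedy Threshold in Energy Harvesting Communications: General Rewards and Arrivals with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth concave reward and independent and identically distributed (i.i.d.) energy arrivals, the greedy power control policy is known to be throughput-optimal exactly when the battery capacity does not exceed a threshold. We determine how far this phenomenon extends. An arrival distribution has a threshold for every nondecreasing right-continuous reward if and only if its support is an interval, and the threshold is then given by an explicit test. Every S-shaped reward has a threshold for every arrival distribution, and no other real-analytic reward does; computing this threshold is \#P-hard. For concave rewards, the threshold is characterized for all stationary systems, including those with correlated arrivals, fading, and look-ahead.
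\end{abstract}

\section{Introduction}

Online power control for an energy harvesting transmitter with a finite battery is a Markov decision problem that has rarely been solved exactly; see \cite{UYESZGH15,YC25} for surveys. The optimal policy is known for Bernoulli arrivals \cite{SO16,YC20}. For general i.i.d. arrivals and a continuously differentiable concave reward, Wang, Zibaeenejad, Jing, and Chen \cite{WZJC21} proved that the greedy policy, which empties the battery in every slot, is optimal if and only if the battery capacity is at most an explicit threshold. A condition for greedy optimality in a discretized model had appeared in \cite{WGHZN15}, and the semi-universal bounds of \cite{WZJC21} on the threshold were later shown to be tight in \cite{GDYC22}. The hypotheses of \cite{WZJC21} exclude several models of interest. Outage-based rewards are not concave \cite{HZC14,ZCCN15}, and neither are rewards that account for circuit power or a finite set of rates. Finding a necessary and sufficient condition under weaker assumptions on the reward is posed as an open problem in Section III-A of the arXiv version of \cite{WZJC21}. Correlated arrivals and fading are also excluded, and recent work on them concentrates on near-optimal policies \cite{WYGWCY26}.

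One would hope for an explicit threshold valid for every reward and every arrival process. We show that this is false, and that a threshold nevertheless exists in three large classes:
\begin{enumerate}
\item arbitrary rewards, with i.i.d. arrivals whose support is an interval;
\item S-shaped (convex, then concave) rewards, with arbitrary i.i.d. arrivals;
\item concave rewards, possibly random and nonsmooth, with arbitrary stationary arrivals and side information.
\end{enumerate}
The first class cannot be enlarged by a single distribution, nor the second by a single real-analytic reward, and the second does not survive memory. We give formulas for the threshold in the first and third classes, and prove that its computation is \#P-hard in the second.

Section \ref{sec:main} states the results and Section \ref{sec:proof} proves them. Section \ref{sec:example} evaluates the threshold for several examples, and Section \ref{sec:conclusion} concludes. We write $a\wedge b\triangleq\min\{a,b\}$, denote right and left derivatives by $r^+$ and $r^-$, and set $r^-(0)\triangleq\infty$ and $0\cdot\infty\triangleq0$. Logarithms are natural.

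\section{Main Results}\label{sec:main}

We use the harvest-store-use model of \cite{WZJC21}. The battery has capacity $c>0$, and the arrivals $X_1,X_2,\cdots$ are, until further notice, i.i.d. copies of a nonnegative random variable $X$. The smallest and largest points of the support of $X$ are $\xl$ and $\xu\le\infty$. In slot $t$ a policy spends an amount $G_t\in[0,B_t]$, a measurable function of $X_1,\cdots,X_t$, where
\begin{align*}
B_t=(B_{t-1}-G_{t-1}+X_t)\wedge c,\qquad B_0=G_0=0.
\end{align*}
A \emph{reward} is any nondecreasing right-continuous function $r:[0,\infty)\to[0,\infty)$. The maximum throughput $\gamma^*(c)$ is the supremum over policies of $\liminf_{n}\frac1n\sum_{t=1}^n\E[r(G_t)]$. The greedy policy $G_t=B_t$ achieves $\gl(c)\triangleq\E[r(X\wedge c)]$. Put
\begin{align*}
\C\triangleq\{c>0:\gamma^*(c)=\gl(c)\},\qquad c^*\triangleq\sup\C\quad(\sup\emptyset\triangleq0).
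\end{align*}
We say that the \emph{threshold property} holds if $d\in\C$ and $0<c<d$ imply $c\in\C$. The greedy policy is then optimal for $c<c^*$ and suboptimal for $c>c^*$. By \cite[Theorem 1]{WZJC21}, if $r$ is concave and continuously differentiable with $r'(\xl)>r'(\xu)$, then $c\in\C$ if and only if
\begin{align}
r'(c)\ge\E[r'(X)\one\{X<c\}].\label{eq:old}
\end{align}

For general rewards we start from value iteration. Let $V_0\equiv0$ and, for $n\ge0$,
\begin{align}
h_n(b)&\triangleq\max_{s\in[0,b]}\{r(b-s)+V_n(s)\},&&b\in[0,c],\label{eq:h}\\
V_{n+1}(s)&\triangleq\E[h_n((s+X)\wedge c)]-\gl(c),&&s\ge0.\label{eq:V}
\end{align}
Thus $V_n(s)$ is the largest expected gain over the greedy policy in $n$ slots when $s$ units of energy are carried in. By induction, $V_n$ and $h_n$ are nondecreasing both in their argument and in $n$, with $V_n\ge0$ and $h_n\ge h_0=r$. The next statement is standard dynamic programming.

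\begin{proposition}[Finite-Horizon Test]\label{prop:test}
The following are equivalent: $c\in\C$; $V_n(0)=0$ for all $n$; $h_n(X\wedge c)=r(X\wedge c)$ almost surely (a.s.) for all $n$.
\end{proposition}
\begin{IEEEproof}
See Section \ref{sec:prooftest}.
\end{IEEEproof}

Call a reward \emph{S-shaped} if it is convex on $[0,\theta)$ and concave on $[\theta,\infty)$ for some $\theta\in[0,\infty]$. A jump at $\theta$ is allowed. Examples include all concave rewards, the fixed-rate reward $\one\{x\ge\theta\}$, the circuit-power reward $\frac12\log(1+\max\{x-\theta,0\})$, and the success probability $e^{-1/x}$ of a Rayleigh fading link.

\begin{theorem}[Extent of the Threshold Property]\label{thm:main}
\mbox{}
\begin{enumerate}
\item If the support of $X$ is an interval, the threshold property holds for every reward. Otherwise it fails for some infinitely differentiable, strictly increasing reward.
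\item If $r$ is S-shaped, the threshold property holds for every distribution of $X$. If $r$ is real-analytic on $(0,\infty)$ and not S-shaped, it fails for some two-point distribution.
\end{enumerate}
If the threshold property holds, $r$ is continuous, and $0<c^*<\infty$, then $\C=(0,c^*]$.
\end{theorem}
\begin{IEEEproof}
See Sections \ref{sec:proofpositive} and \ref{sec:proofnegative}.
\end{IEEEproof}

In the first case we can locate the threshold without concavity, differentiability, or continuity.

\begin{theorem}[Threshold for Arbitrary Rewards]\label{thm:interval}
Let the support of $X$ be an interval with $\xl<\xu$. For $c<\xu$, the greedy policy is optimal if and only if
\begin{align}
r(b)-r(b-s)\ge\E[r((X+s)\wedge c)-r(X\wedge c)]\quad\text{for all }b\in[\xl\wedge c,c],\ s\in[0,b].\label{eq:twoslot}
\end{align}
If $r$ is not affine on $[\xl,\xu)$, then $c^*=\sup\{c\in(0,\xu):\text{(\ref{eq:twoslot}) holds}\}$.
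\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:proofinterval}.
\end{IEEEproof}

\begin{remark}
For concave, continuously differentiable $r$, being non-affine on $[\xl,\xu)$ is exactly the assumption $r'(\xl)>r'(\xu)$ of \cite{WZJC21}. Condition (\ref{eq:twoslot}) says that $h=r$ solves the Bellman equation at the reachable battery levels, which is the candidate solution used in \cite{WZJC21}.
\end{remark}

For many distributions, (\ref{eq:twoslot}) collapses to a one-line correction of (\ref{eq:old}).

\begin{corollary}[Log-Concave Arrivals]\label{cor:logconcave}
Let $X$ have a log-concave density with $\xl=0$, and let $r$ be continuously differentiable and not affine on $[0,\xu)$. For every $c>0$, the greedy policy is optimal if and only if
\begin{align}
\min_{b\in[0,c]}r'(b)\ge\E[r'(X)\one\{X<c\}].\label{eq:min}
\end{align}
\end{corollary}
\begin{IEEEproof}
See Section \ref{sec:prooflogconcave}.
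\end{IEEEproof}

For S-shaped rewards and supports with gaps, Theorem \ref{thm:main} provides a threshold but no formula. No efficiently computable formula exists unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}[Hardness]\label{thm:hard}
Consider the S-shaped rewards $r(x)=\lambda x+\one\{x\ge\theta\}$ and finitely supported distributions of $X$, with all parameters rational and written in binary. Distinguishing $c^*\le\theta$ from $c^*\ge\theta+1$ is \#P-hard under polynomial-time Turing reductions. So is deciding whether the greedy policy is optimal at a given capacity.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:proofhard}.
\end{IEEEproof}

We now drop the i.i.d. assumption. Let $\{Z_t\}_{t\in\mathbb{Z}}$ be any stationary process, not necessarily ergodic. The arrival $X_t$ and the reward $r_t(\cdot)$ of slot $t$ are fixed measurable functions of $Z_t$, with $\E[r_0(c)]<\infty$ for all $c$. A policy chooses $G_t$ as a function of $Z_1,\cdots,Z_t$ and earns $r_t(G_t)$. The definitions of $\gamma^*$, $\gl$, $\C$, and $c^*$ carry over. With $\F_t\triangleq\sigma(Z_u:u\le t)$, let $M_t^{(0)}\triangleq0$,
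\begin{align}
M_t^{(n+1)}\triangleq\E\big[\one\{X_{t+1}<c\}\max\{r^+_{t+1}(X_{t+1}),M_{t+1}^{(n)}\}\,\big|\,\F_t\big],\label{eq:M}
\end{align}
and let $M_t\in[0,\infty]$ be the increasing limit of $M_t^{(n)}$. This is the value of an optimal stopping problem: one holds a marginal unit of energy, chooses when to spend it, and loses it if an arrival fills the battery first.

\begin{theorem}[Threshold for Stationary Systems]\label{thm:stationary}
Let the rewards $r_t$ be concave. The greedy policy is optimal if and only if
\begin{align}
M_0\le r_0^-(X_0\wedge c)\quad\text{a.s.}\label{eq:snell}
\end{align}
The threshold property holds, and $c^*\in\C$ if $0<c^*<\infty$. If $r_t=r$ is deterministic and differentiable, then (\ref{eq:snell}) is equivalent to
\begin{align}
r'(X_0\wedge c)\ge\E[r'(X_1)\one\{X_1<c\}\,|\,\F_0]\quad\text{a.s.}\label{eq:euler}
\end{align}
\end{theorem}
\begin{IEEEproof}
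See Section \ref{sec:proofstationary}.
\end{IEEEproof}

\begin{remark}
For i.i.d. $Z_t=X_t$, condition (\ref{eq:euler}) reads $r'(c\wedge\xu)\ge\E[r'(X)\one\{X<c\}]$, which recovers \cite[Theorem 1]{WZJC21}. Recursions like (\ref{eq:M}) are familiar from optimal stopping \cite{CRS71} and from the theory of saving under liquidity constraints \cite{Deaton91}. The necessity proof replaces the two-slot perturbation of \cite{WZJC21} by one that ends at a stopping time.
\end{remark}

\begin{remark}\label{rem:memory}
Theorems \ref{thm:main} and \ref{thm:stationary} cannot be merged. Appendix \ref{app:memory} exhibits an S-shaped reward and a four-state Markov chain $\{Z_t\}$ for which $\C\cap[5,7]=[6,7]$.
\end{remark}

\section{Proofs}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:test}}\label{sec:prooftest}

The reward is upper semicontinuous. The maximum of an upper semicontinuous function $F(b,s)$ over $s\in[0,b]$ is upper semicontinuous in $b$ and is attained by a Borel selector \cite[Proposition 7.33]{BS78}. Together with Fatou's lemma, this shows inductively that $h_n$ and $V_n$ are well defined and upper semicontinuous. Backward induction then identifies $n\gl(c)+V_n(0)$ as the maximum expected reward in $n$ slots from an empty battery.

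If $V_n(0)=0$ for all $n$, it follows that $c\in\C$. If $V_n(0)>0$, repeat an optimal $n$-slot policy in consecutive blocks, ignoring any energy left from earlier blocks. This is admissible and has throughput $\gl(c)+V_n(0)/n$, so $c\notin\C$. Finally, $V_{n+1}(0)=\E[h_n(X\wedge c)-r(X\wedge c)]$ and $h_n\ge r$, which gives the last equivalence.

\subsection{Proof of Theorem \ref{thm:main}: Existence of the Threshold}\label{sec:proofpositive}

We need one property of S-shaped functions, proved in Appendix \ref{app:lemma}.

\begin{lemma}\label{lem:S}
If $r$ is S-shaped and $0\le g<c$, then at least one of the following holds:
\begin{enumerate}
\item[a)] $r(c+\delta)-r(c)\le r(g+\delta)-r(g)$ for all $\delta\ge0$;
\item[b)] $r(u+g-y)-r(u)\ge r(g)-r(y)$ whenever $0\le y\le g$ and $y\le u\le y+c-g$.
\end{enumerate}
\end{lemma}

Let $0<c<d$ with $d\in\C$. If $c\le\xl$, the greedy policy earns the largest possible reward $r(c)$ in every slot. If $c\ge\xu$, then $\gamma^*(c)\le\gamma^*(d)=\gl(d)=\gl(c)$, because a policy admissible for $c$ is admissible for $d$. So assume $\xl<c<\xu$.

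Write $V_n,h_n$ for the functions (\ref{eq:h})--(\ref{eq:V}) at capacity $c$, and $\tilde V_n,\tilde h_n$ for those at capacity $d$. We prove by induction that
\begin{align}
V_n\le\tilde V_n\text{ on }[0,c],\qquad h_n(c)=r(c).\label{eq:induction}
\end{align}
This suffices, since it gives $V_n(0)\le\tilde V_n(0)=0$. The case $n=0$ is clear. Suppose (\ref{eq:induction}) holds for all indices below $n$. Then $h_{n-1}\le\tilde h_{n-1}$ on $[0,c]$, and the event $\{X\ge c\}$ contributes nothing to $V_n$. Hence
\begin{align*}
V_n(s)&=\E\big[(h_{n-1}((s+X)\wedge c)-r(X))\one\{X<c\}\big]\\
&\le\E\big[(\tilde h_{n-1}((s+X)\wedge d)-r(X\wedge d))\one\{X<c\}\big]\le\tilde V_n(s),
\end{align*}
where the last step uses $\tilde h_{n-1}((s+X)\wedge d)\ge r(X\wedge d)$. In particular, $V_n(0)=0$ and $h_n\le\tilde h_n$ on $[0,c]$. It remains to show $h_n(c)\le r(c)$.

\emph{1) The support is an interval.} By Proposition \ref{prop:test}, every $b\in[\xl,d\wedge\xu)$ is the limit of a decreasing sequence $b_j$ with $\tilde h_n(b_j)=r(b_j)$. Thus $\tilde h_n(b)\le\lim_j r(b_j)=r(b)$, and so
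\begin{align}
\tilde h_n=r\quad\text{on }[\xl,d\wedge\xu).\label{eq:dense}
\end{align}
Taking $b=c$ gives $h_n(c)\le r(c)$.

\emph{2) The reward is S-shaped.} Fix $s\in(0,c]$, and put $g\triangleq c-s$ and $\Delta\triangleq r(c)-r(g)$. We must show that $V_n(s)\le\Delta$.

Suppose alternative a) of Lemma \ref{lem:S} holds. Since $\PP(X\wedge d>c)>0$, there is $\beta\in(c,d]$ with $\tilde h_n(\beta)=r(\beta)$. Applying a) with $\delta=\beta-c$ gives
\begin{align*}
V_n(s)\le\tilde V_n(s)\le r(\beta)-r(\beta-s)\le\Delta.
\end{align*}

Suppose instead that b) holds. We claim that, for $k=0,\cdots,n$,
\begin{align}
V_k(v+s)\le V_k(v)+\Delta\quad\text{for all }v\ge0.\label{eq:shift}
\end{align}
The case $k=n$, $v=0$ is the desired bound, and the case $k=0$ is trivial. Assume (\ref{eq:shift}) for some $k<n$. By (\ref{eq:V}), it is enough to prove
\begin{align}
h_k((y+s)\wedge c)\le h_k(y\wedge c)+\Delta\quad\text{for all }y\ge0.\label{eq:shifth}
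\end{align}
If $y\ge g$, the left side is $h_k(c)=r(c)$ and $h_k(y\wedge c)\ge r(g)$, so (\ref{eq:shifth}) holds. Let $y<g$, and consider any expenditure $u\in[0,y+s]$. If $u\le y$, then (\ref{eq:shift}) gives
\begin{align*}
r(u)+V_k(y+s-u)\le r(u)+V_k(y-u)+\Delta\le h_k(y)+\Delta.
\end{align*}
If $u>y$, we compare with a full battery that retains the same amount $y+s-u$. This gives $r(u+g-y)+V_k(y+s-u)\le h_k(c)=r(c)$, so by b),
\begin{align*}
r(u)+V_k(y+s-u)\le r(c)-[r(u+g-y)-r(u)]\le\Delta+r(y)\le\Delta+h_k(y).
\end{align*}
Maximizing over $u$ proves (\ref{eq:shifth}) and completes the induction.

\emph{3) The endpoint.} Let $r$ be continuous, with modulus of continuity $w$ on $[0,c]$, and let $0<\delta<c$. Given a policy $\{G_t\}$ for capacity $c$, spend $\max\{G_t-\delta,0\}$ at capacity $c-\delta$. By induction the battery level stays at least $B_t-\delta$, so this policy is admissible. Hence $\gamma^*(c)\le\gamma^*(c-\delta)+w(\delta)$. For $c=c^*$, the threshold property gives $\gamma^*(c-\delta)=\gl(c-\delta)\le\gl(c)$. Letting $\delta\downarrow0$ shows $c^*\in\C$.

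\subsection{Proof of Theorem \ref{thm:main}: Failure of the Threshold}\label{sec:proofnegative}

\emph{1) The support has a gap.} Choose $\alpha<\beta$ in the support with $\PP(\alpha<X<\beta)=0$, and let $\rho\triangleq\PP(X\le\alpha)\in(0,1)$. Take a smooth $\psi\ge0$, compactly supported in $(\alpha,\beta)$, such that $\psi'<1$ everywhere and $\psi'(z)>1-\rho$ at some point $z$. Put $r(x)\triangleq x-\psi(x)$.

At capacity $z$ we have $V_1(s)=\rho s$ for small $s$, while $r'(z)<\rho$. Thus $h_1(z)>r(z)$. Since $z$ is an atom of $X\wedge z$, we get $z\notin\C$. At capacity $\beta$, every policy satisfies
\begin{align*}
\sum_{t\le n}r(G_t)\le\sum_{t\le n}G_t\le\sum_{t\le n}X_t\wedge\beta=\sum_{t\le n}r(X_t\wedge\beta)\quad\text{a.s.}
\end{align*}
So $\beta\in\C$, although $\beta>z$.

\emph{2) The reward is analytic and not S-shaped.} There are $0<x<y$ with $r''(x)<0<r''(y)$; otherwise $r$ would be S-shaped with $\theta=\inf\{x>0:r''(x)<0\}$. The zeros of $r''$ are isolated, so there are $z>\eta>0$ such that $r'$ is strictly decreasing on $[z-\eta,z]$ and strictly increasing on $[z,z+\eta]$.

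For $\alpha\in(z-\eta/4,z)$, let $\ell$ be the tangent to $r$ at $\alpha$, with slope $\kappa\triangleq r'(\alpha)>r'(z)\ge0$. Then $r\le\ell$ on $[z-\eta,z]$ and $r(z)<\ell(z)$. As $\alpha\uparrow z$, the line $\ell$ tends to the tangent at $z$, which lies strictly below $r$ at $z+\eta/4$. We may therefore fix $\alpha$ so that $\ell-r$ has a first zero $\beta\in(z,z+\eta/4)$. With $D\triangleq\beta-\alpha$, we have
\begin{align*}
r\le\ell\text{ on }[z-\eta,\beta],\qquad r(\alpha)=\ell(\alpha),\qquad r(\beta)=\ell(\beta),\qquad z-\eta+D\le\alpha.
\end{align*}
Let $X=\alpha$ with probability $\rho\in(r'(z)/\kappa,1)$ and $X=\beta$ otherwise. At capacity $z$ we have $V_1(s)=\rho\kappa s+o(s)$, so $z\notin\C$ as before.

At capacity $\beta$ we show by induction that $V_n(s)\le\kappa(s\wedge D)$. Assume this for $n$, and let $b\in[\alpha,\beta]$ and $s\in[0,b]$. If $b-s\ge z-\eta$, then $r(b-s)+V_n(s)\le\ell(b-s)+\kappa s=\ell(b)$. Otherwise $r(b-s)+V_n(s)\le\ell(z-\eta)+\kappa D\le\ell(b)$. Hence $h_n\le\ell$ on $[\alpha,\beta]$, and
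\begin{align*}
V_{n+1}(s)\le\E[\ell((s+X)\wedge\beta)-\ell(X)]\le\kappa(s\wedge D).
\end{align*}
Thus $V_n(0)=0$ for all $n$, and $\beta\in\C$ although $\beta>z$.

\subsection{Proof of Theorem \ref{thm:interval}}\label{sec:proofinterval}

The right side of (\ref{eq:twoslot}) is $V_1(s)$, so (\ref{eq:twoslot}) says that $h_1=r$ on $[\xl\wedge c,c]$. This interval contains $(s+X)\wedge c$ a.s. If (\ref{eq:twoslot}) holds, then $V_2=V_1$, hence $V_n=V_1$ for all $n\ge1$, and $V_1(0)=0$ gives $c\in\C$. Conversely, let $c\in\C$ with $c<\xu$. Then $h_1=r$ on $[\xl,c)$ by (\ref{eq:dense}), and $h_1(c)=r(c)$ because $c$ is an atom of $X\wedge c$.

In view of the threshold property, it remains to show that if some $c>\xu$ belongs to $\C$, then $r$ is affine on $[\xl,\xu)$. Fix $0<s<(c-\xu)\wedge(\xu-\xl)$ and let $V(s)\triangleq\lim_nV_n(s)$. By (\ref{eq:dense}),
\begin{align}
V(s)\le r(x+s)-r(x),\qquad x\in[\xl,\xu-s).\label{eq:Vupper}
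\end{align}
Since $s+X\le c$ a.s., the controller can either spend everything or retain $s$ again. Therefore
\begin{align*}
V_{n+1}(s)\ge\E[\max\{r(X+s)-r(X),V_n(s)\}].
\end{align*}
Letting $n\to\infty$ gives $r(X+s)-r(X)\le V(s)$ a.s. By right-continuity, $r(x+s)-r(x)\le V(s)$ for all $x\in[\xl,\xu)$, so equality holds in (\ref{eq:Vupper}). The small increments of $r$ on $[\xl,\xu)$ thus depend only on their length. It follows that $V$ is additive near $0$. Being monotone, it is linear there, and $r$ is affine on $[\xl,\xu)$.

\subsection{Proof of Corollary \ref{cor:logconcave}}\label{sec:prooflogconcave}

First let $c<\xu$. Dividing (\ref{eq:twoslot}) by $s$ and letting $s\downarrow0$ gives (\ref{eq:min}). For the converse, let $f$ be the density, $Q(x)\triangleq\PP(X\ge x)$, and $\kappa\triangleq\min_{[0,c]}r'$. Then (\ref{eq:min}) reads
\begin{align*}
\int_0^c(r'(y)-\kappa)f(y)\,\mathrm{d}y\le\kappa Q(c).
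\end{align*}
Log-concavity gives $f(y-u)f(z)\le f(y)f(z-u)$ for $0\le u\le y\le z$. Integrating over $z\ge c$ yields $f(y-u)Q(c)\le f(y)Q(c-u)$ for $u\le y\le c$. Hence, for $u\in[0,c]$,
\begin{align*}
\E[r'(X+u)\one\{X+u<c\}]&=\kappa(1-Q(c-u))+\int_u^c(r'(y)-\kappa)f(y-u)\,\mathrm{d}y\\
&\le\kappa(1-Q(c-u))+\frac{Q(c-u)}{Q(c)}\,\kappa Q(c)=\kappa.
\end{align*}
Integrating over $u\in[0,s]$ gives $V_1(s)\le\kappa s\le r(b)-r(b-s)$, which is (\ref{eq:twoslot}).

If $\xu<\infty$, then (\ref{eq:min}) fails for all $c\ge\xu$, since $r'$ is not constant on $[0,\xu]$. By continuity it also fails for some $c<\xu$. The threshold property then excludes every $c\ge\xu$ from $\C$.

\subsection{Proof of Theorem \ref{thm:hard}}\label{sec:proofhard}

Counting the perfect matchings of a bipartite graph is \#P-complete \cite{Valiant79}. Take such a graph with $m$ vertices on each side and $k\ge1$ edges. Encode the edge $(i,j)$ by the integer $(m+1)^{i-1}+(m+1)^{m+j-1}$, and let $a$ be the largest code. Let $A,A_1,A_2,\cdots$ be i.i.d. and uniform on the codes, and put
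\begin{align*}
\pi(T)\triangleq\PP(A_1+\cdots+A_m\ge T).
\end{align*}
Adding $m$ codes produces no carry in base $m+1$. So, for $T_0\triangleq\sum_{i=0}^{2m-1}(m+1)^i$, the number of perfect matchings is $k^m(\pi(T_0)-\pi(T_0+1))/m!$. Let $\delta\triangleq1/(2k^m)$. Since $\pi(T)$ is a multiple of $2\delta$, binary search determines it from polynomially many comparisons with odd multiples $u$ of $\delta$ in $(0,1)$.

Fix $T\in\{T_0,T_0+1\}$ and such a $u$, and write $\pi=\pi(T)$. Set
\begin{align*}
L\triangleq16(m+1)ak^m,\quad p\triangleq L^{-2},\quad\theta\triangleq(m+1)L+a+T,\quad\lambda\triangleq p^mu/L.
\end{align*}
All these numbers have polynomial length, and
\begin{align}
(m+1)p\le(m+1)a/L=\delta/8.\label{eq:small}
\end{align}
Let $X=L+A$ (a small arrival) with probability $p$, and $X=\theta+1$ (a large arrival) otherwise. We show that $\pi>u$ implies $\theta\notin\C$, and that $\pi<u$ implies $\theta+1\in\C$. By Theorem \ref{thm:main}, this proves both assertions.

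\emph{1) The case $\pi\ge u+\delta$.} Take $c=\theta$ and consider $m+1$ slots. If $X_1\ne L+a$, be greedy. If $X_1=L+a$, spend nothing until the first large arrival or slot $m+1$, whichever comes first, and be greedy from then on. Condition on $X_1=L+a$. Compared with the greedy policy, this policy collects one additional unit jump of $r$ with probability $p^m\pi$, and it never misses one. It loses $L+a$ units of energy if $X_2$ is large, and at most $(m+1)(L+a)$ otherwise. By (\ref{eq:small}), its conditional gain is at least
\begin{align*}
p^m\pi-\lambda(L+a)(1+(m+1)p)\ge p^m\big(\pi-u(1+\delta/8)^2\big)>0.
\end{align*}
Hence $V_{m+1}(0)>0$ and $\theta\notin\C$.

\emph{2) The case $\pi\le u-\delta$.} Take $c=\theta+1$. For $y\ge0$, define
\begin{align*}
N(y)&\triangleq\min\{j\ge0:y+jL+A_1+\cdots+A_j\ge\theta\},\\
\Phi(y)&\triangleq\E[p^{N(y)}],\qquad\Psi(y)\triangleq\Phi(y)\one\{y\ge L+a+1\}.
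\end{align*}
Both $\Phi$ and $\Psi$ are nondecreasing, depend only on $\lfloor y\rfloor$, and equal $1$ for $y\ge\theta$. Moreover, $p\,\E[\Phi(y+L+A)]\le\Phi(y)$. We claim that
\begin{align}
p\,\E[\Psi(s+L+A)]\le(1-p)\lambda s+\Psi(s),\qquad s\ge0.\label{eq:super}
\end{align}
The left side is at most $\Phi(s)$, which settles the range $s\ge L+a+1$. It vanishes for $s<1$. For $1\le s<L-ma$ we have $N(s)\ge m+1$, so (\ref{eq:small}) and $u\ge\delta$ give $\Phi(s)\le p^{m+1}\le(1-p)\lambda$. Finally, let $L-ma\le s<L+a+1$. We have $N(L+a)\ge m$, with equality with probability $\pi$. Therefore
\begin{align*}
\Phi(s)\le\Phi(L+a)\le p^m(\pi+p)\le p^mu(1-\delta/8)^2\le(1-p)\lambda(L-ma).
\end{align*}
This proves (\ref{eq:super}).

We now show by induction that $h_n(b)\le\lambda b+\Psi(b)$ on $[0,c]$. This holds for $h_0=r$. If it holds for $n$, then $h_n(c)=r(c)$, so large arrivals contribute nothing to $V_{n+1}$. By (\ref{eq:super}),
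\begin{align*}
V_{n+1}(s)\le p\big(\lambda s+\E[\Psi(s+L+A)]\big)\le\lambda s+\Psi(s).
\end{align*}
Consequently $h_{n+1}(b)\le\lambda b+\max_{s\le b}\big(\one\{b-s\ge\theta\}+\Psi(s)\big)$. If $b-s\ge\theta$, then $s\le1$, so $\Psi(s)=0$ and $\Psi(b)=1$. Otherwise we use $\Psi(s)\le\Psi(b)$. This completes the induction. Since $\lambda b+\Psi(b)=r(b)$ at every atom of $X$, Proposition \ref{prop:test} gives $\theta+1\in\C$.

\subsection{Proof of Theorem \ref{thm:stationary}}\label{sec:proofstationary}

Write $Y_t\triangleq X_t\wedge c$ and $S_t\triangleq B_t-G_t$.

\emph{1) Sufficiency.} By stationarity, (\ref{eq:snell}) holds at every time $t$. Let $\Lambda_t\triangleq\max\{r_t^+(Y_t),M_t\}$, so that $r_t^+(Y_t)\le\Lambda_t\le r_t^-(Y_t)$. Monotone convergence in (\ref{eq:M}) gives $M_{t-1}=\E[\Lambda_t\one\{X_t<c\}\,|\,\F_{t-1}]$. Every policy satisfies $G_t+S_t\le Y_t+S_{t-1}\one\{X_t<c\}$. We claim that
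\begin{align}
r_t(G_t)+M_tS_t\le r_t(Y_t)+\Lambda_tS_{t-1}\one\{X_t<c\}.\label{eq:pathwise}
\end{align}
If $\Lambda_t<\infty$, this follows from $r_t(G_t)\le r_t(Y_t)+\Lambda_t(G_t-Y_t)$ and $M_t\le\Lambda_t$. If $\Lambda_t=\infty$, then $Y_t=0$, and either the right side is infinite or $G_t=S_t=0$. Taking expectations in (\ref{eq:pathwise}) yields
\begin{align*}
\E[r_t(G_t)]+\E[M_tS_t]\le\gl(c)+\E[M_{t-1}S_{t-1}].
\end{align*}
Since $S_0=0$, all terms are finite by induction. Summing gives $\sum_{t\le n}\E[r_t(G_t)]\le n\gl(c)$.

\emph{2) Necessity.} Suppose (\ref{eq:snell}) fails. Then, for some $n$, the event $\{M_0^{(n)}>r_0^-(Y_0)\}$ has positive probability, and $Y_0>0$ on it. Let $\tau$ be the first $j\in\{1,\cdots,n\}$ with $r_j^+(X_j)\ge M_j^{(n-j)}$. Backward induction in (\ref{eq:M}) gives
\begin{align*}
M_0^{(n)}=\E[r_\tau^+(X_\tau)\one\{X_1,\cdots,X_\tau<c\}\,|\,\F_0].
\end{align*}
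For $\epsilon>0$, define the integrable random variables
\begin{align*}
W_j&\triangleq(r_j(X_j+\epsilon)-r_j(X_j))\one\{X_1,\cdots,X_j\le c-\epsilon\},\\
K&\triangleq(r_0(Y_0)-r_0(Y_0-\epsilon))\one\{Y_0\ge\epsilon\}.
\end{align*}
As $\epsilon\downarrow0$, concavity and monotone convergence give $\E[W_\tau|\F_0]/\epsilon\to M_0^{(n)}$, while $K/\epsilon\to r_0^-(Y_0)$ on $\{Y_0>0\}$. So for some $\epsilon$ the event $E\triangleq\{Y_0\ge\epsilon,\ \E[W_\tau|\F_0]>K\}\in\F_0$ has positive probability, and
\begin{align}
\E[\one_E(W_\tau-K)]>0.\label{eq:gain}
\end{align}

A policy sees only a finite past, so we approximate. For large $l$, the events $E$ and $\{\tau=j\}$ are arbitrarily close in probability to events $E'\in\sigma(Z_{-l},\cdots,Z_0)$ and $E_j\in\sigma(Z_{-l},\cdots,Z_j)$. Replace $E$ by $E'\cap\{Y_0\ge\epsilon\}$. Replace $\tau$ by the first $j$ for which $E_j$ occurs, or by $n$ if there is none. By integrability, (\ref{eq:gain}) persists if the approximation is fine enough.

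In slots $0,\cdots,n$, spend $Y_j$ with two exceptions on $E$: spend $Y_0-\epsilon$ in slot $0$, and spend $X_\tau+\epsilon$ in slot $\tau$ if $X_1,\cdots,X_\tau\le c-\epsilon$. This is admissible whatever energy is carried in, and its expected gain over the greedy policy is the left side of (\ref{eq:gain}). Be greedy for the first $l$ slots and then apply this rule in consecutive blocks of $n+1$ slots. By stationarity, the throughput exceeds $\gl(c)$.

\emph{3) The remaining assertions.} By (\ref{eq:M}), each $M_0^{(n)}$ is nondecreasing in $c$, and it converges a.s. along any sequence $c_j\uparrow c$ to its value at $c$. The right side of (\ref{eq:snell}) is nonincreasing and left-continuous in $c$. Since (\ref{eq:snell}) means that $M_0^{(n)}\le r_0^-(Y_0)$ a.s. for all $n$, the threshold property and the inclusion of $c^*$ follow.

Now let $r$ be deterministic and differentiable. Condition (\ref{eq:euler}) says that $M_0^{(1)}\le r'(Y_0)$. It follows from (\ref{eq:snell}) on $\{Y_0>0\}$, and it is automatic on $\{Y_0=0\}$ because $r'(0)$ is the largest slope. Conversely, under (\ref{eq:euler}), induction in (\ref{eq:M}) gives $M_t^{(n)}=M_t^{(1)}\le r'(Y_t)$ for all $n\ge1$.

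\section{Evaluation of $c^*$ for Several Examples}\label{sec:example}

\subsection{Nonconcave Rewards}

Corollary \ref{cor:logconcave} covers the uniform, exponential, and Rayleigh distributions studied in \cite{WZJC21}.

\begin{itemize}
\item Uniform distribution on $[0,\omega]$: For $c\le\omega$, condition (\ref{eq:min}) becomes
\begin{align*}
r(c)-r(0)\le\omega\min_{b\in[0,c]}r'(b).
\end{align*}
For $r(x)=x+x^2$ this gives $c^*=(\sqrt{1+4\omega}-1)/2$. The concave criterion (\ref{eq:old}) would wrongly accept every $c$.

\item Outage reward: For $r(x)=e^{-1/x}$ with $r(0)=0$, we have $r'(0)=0$ and $r'>0$ on $(0,\infty)$. So $c^*=0$ for every distribution in Corollary \ref{cor:logconcave}. Unlike in \cite{WZJC21}, the threshold need not be positive.
\end{itemize}

\subsection{Memory, Fading, and Look-Ahead}

Here $r(x)=\frac12\log(1+x)$, and the marginal distribution of the arrivals is nondegenerate.

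\begin{itemize}
\item Markov arrivals: Let $\{X_t\}$ be a stationary Markov chain on $\{0,\omega\}$ with $\alpha\triangleq\PP(X_1=0|X_0=\omega)>0$. Condition (\ref{eq:euler}) is automatic when $X_0=0$. When $X_0=\omega$, it reads $1/(1+c)\ge\alpha$ for $c\le\omega$, and it fails for $c>\omega$. Hence
\begin{align*}
c^*=\min\Big\{\omega,\frac{1-\alpha}{\alpha}\Big\}.
\end{align*}

\item Block fading: Let $Z_t=(X_t,H_t)$ be i.i.d. and $r_t(x)=r(H_tx)$. Assume that the gain $H\ge0$ is independent of $X$, has essential infimum $\underline h$, and satisfies $\E[\log(1+H)]<\infty$. Each $M_t^{(n)}$ is a constant. The essential infimum $\kappa$ of $r_0^-(Y_0)$ satisfies $r_1^+(X_1)\ge\kappa$ a.s. on $\{X_1<c\}$. So $M_0\le\kappa$ if and only if $M_0^{(1)}\le\kappa$, that is,
\begin{align*}
\frac{\underline h}{1+\underline h\,(c\wedge\xu)}\ge\E\Big[\frac{H}{1+HX}\one\{X<c\}\Big].
\end{align*}
For Rayleigh fading, $\underline h=0$ and therefore $c^*=\xl$.

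\item Look-ahead: Let the arrivals be i.i.d. and $Z_t=(X_t,\cdots,X_{t+w})$ with $w\ge1$. Condition (\ref{eq:euler}) fails exactly when $\PP(X_1<X_0\wedge c)>0$. Hence $c^*=\xl$, which makes precise an informal remark in \cite{WZJC21}.
\end{itemize}

\section{Conclusion}\label{sec:conclusion}

The greedy threshold requires neither a concave reward nor independent arrivals. For i.i.d. arrivals it exists for all rewards exactly when the support has no gaps. Among real-analytic rewards, it exists for all distributions exactly when the reward is S-shaped. For concave rewards it exists in every stationary system. Two questions are not settled here. We have not classified the non-analytic rewards that have a threshold for every distribution. Also, when a nonconcave reward is affine on a bounded interval support, Theorem \ref{thm:interval} decides optimality only for $c<\xu$, although Theorem \ref{thm:main} still guarantees a threshold.

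\appendices

\section{Proof of Lemma \ref{lem:S}}\label{app:lemma}

If $g\ge\theta$, then a) holds by concavity. Let $g<\theta$ and $\kappa\triangleq r^+(g)<\infty$. Apart from a possible upward jump at $\theta$, the function $r$ is the integral of $r^+$. Moreover, $r^+$ is nondecreasing on $[0,\theta)$ and nonincreasing on $[\theta,\infty)$.

Suppose $c>\theta$ and $r^+(c)<\kappa$. For $x\ge0$ with $g+x<\theta$, we have $r^+(g+x)\ge\kappa>r^+(c+x)$. For $g+x\ge\theta$, concavity gives $r^+(g+x)\ge r^+(c+x)$. Integrating over $x\in[0,\delta]$ proves a).

Otherwise $r^+\ge\kappa$ on $[g,c)$. All chords of $r$ then have slope at least $\kappa$ within $[g,c]$, and at most $\kappa$ within $[0,g]$. Take $y$ and $u$ as in b). If $u\ge g$, then
\begin{align*}
r(u+g-y)-r(u)\ge\kappa(g-y)\ge r(g)-r(y).
\end{align*}
If $u<g$, then $r(g+u-y)-r(g)\ge\kappa(u-y)\ge r(u)-r(y)$. In both cases b) holds.

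\section{Proof of the Statement in Remark \ref{rem:memory}}\label{app:memory}

Let $r(x)=x\one\{x\ge4\}$, which is S-shaped. Let $\{Z_t\}$ be the stationary Markov chain on $\{1,2,3,4\}$ that moves from state $1$ to states $1,2,3$ with probabilities $\frac18,\frac58,\frac14$, respectively, and otherwise follows $2\to1$ and $3\to4\to1$. The arrivals in states $1,2,3,4$ are $7,0,0,3$.

For $c\in[5,7]$, every visit to state $1$ fills the battery. The cycles between such visits have lengths that do not depend on the policy, so it suffices to maximize the expected reward of one cycle. The greedy policy earns $c$. A policy that retains $s$ in state $1$ earns at most
\begin{align*}
r(c-s)+\tfrac58r(s)+\tfrac14(s+3)\one\{s\ge1\}.
\end{align*}
For $s\le c-4$ we have $r(s)=0$, and this expression is at most $c$. For $s>c-4$ we have $r(c-s)=0$, and it is at most $(7c+6)/8$. The latter value is attained by retaining $s=c$ and then spending $c$ in state $2$, or $c-1$ in state $3$ followed by $4$ in state $4$. Hence the greedy policy is optimal if and only if $(7c+6)/8\le c$, that is, $c\ge6$.

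\end{document}
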